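\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cS}{{\mathcal S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title{On the critical wave number in Landau-de Gennes theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

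\begin{document}

\begin{abstract}
We study the transition between the chiral nematic and the smectic phase in the Landau-de Gennes model, with no boundary condition on the director. For every smooth bounded sample we prove that the nematic state is the global minimizer exactly when it is linearly stable, provided the elastic constants exceed a multiple of $1+\kappa^2$. This condition is independent of the wave number and has the optimal order for large $\kappa$. We also prove strong diamagnetism for helical fields, if the boundary has finite order of contact with lines or if the chirality is small. For such samples and large $\kappa$, the transition takes place at a single wave number, which does not depend on the elastic constants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model and a result for general domains}~\\
De Gennes \cite{dG} observed that a smectic liquid crystal expels twist as a superconductor expels a magnetic field. In superconductivity, Fournais and Helffer \cite{FH1,FH2,FH3} showed that the third critical field is given exactly by a linear eigenvalue problem and, under suitable assumptions, that it is unique. We prove the corresponding statements for liquid crystals. The main difference is that the vector potential is now a unit vector field, and that there is a three-dimensional family of normal states.

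Throughout, $\Omega\subset\R^3$ is bounded, open and connected, with smooth boundary. We write $p_A=-i\nabla-A$ and $\|\cdot\|_r$ for the norm of $L^r(\Omega)$. The Landau-de Gennes functional is
\begin{multline}\label{eq:LdG}
\cE[\psi,n]=\int_\Omega\Big\{|p_{qn}\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}{2}|\psi|^4\\
+K_1(\Div n)^2+K_2(n\cdot\curl n+\tau)^2+K_3|n\times\curl n|^2\Big\}\,dx\;.
\end{multline}
Here $q>0$ is the wave number, $\tau>0$ is the chirality, $\kappa>0$ is a temperature parameter, and $K_1,K_2,K_3>0$ are elastic constants. The order parameter $\psi$ belongs to $H^1(\Omega;\C)$. As in \cite{HP1,HP2}, the saddle-splay term is omitted and the director $n$ is any unit vector field with $\Div n$ and $\curl n$ in $L^2(\Omega)$. Minimizers exist by the direct method.

Put $K=\min(K_1,K_2,K_3)$ and
$$
\cF(n)=\|\Div n\|_2^2+\|\curl n+\tau n\|_2^2\;.
$$
Since $|n|=1$, the last three terms of \eqref{eq:LdG} contribute at least $K\cF(n)$. They vanish exactly on the set of \emph{helices} \cite{BCLP},
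$$
\cC(\tau)=\{O\,N_\tau(O^{-1}\cdot)\;:\;O\in SO(3)\}\;,\qquad N_\tau(x)=(\cos\tau x_3,\sin\tau x_3,0)\;.
$$
The pairs $(0,n)$ with $n\in\cC(\tau)$ are the \emph{nematic states}. A pair with $\psi\neq0$ is called \emph{smectic}.

Let $\lambda_1(A)$ be the lowest eigenvalue of the form $\|p_Au\|_2^2$ on $H^1(\Omega)$, and set
$$
\mu_*(q)=\min_{n\in\cC(\tau)}\lambda_1(qn)\;.
$$
All the nematic states are linearly stable if and only if $\mu_*(q)\ge\kappa^2$. Our first result shows that this criterion also decides the nonlinear problem.

\begin{theorem}\label{thm:main}~\\
There exists $K_*>0$, depending only on $\Omega$ and $\tau$, such that the following holds whenever
\begin{equation}\label{eq:typeII}
K\ge K_*(1+\kappa^2)\;.
\end{equation}
For all $q>0$ and all $(\psi,n)$,
\begin{equation}\label{eq:main}
\cE[\psi,n]\ge-\big(\kappa^2-\mu_*(q)\big)_+\|\psi\|_2^2+\frac{\kappa^2}{4}\|\psi\|_4^4+\frac K2\cF(n)\;.
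\end{equation}
If $\mu_*(q)\ge\kappa^2$, the minimizers of $\cE$ are exactly the nematic states. If $\mu_*(q)<\kappa^2$, every minimizer is smectic and satisfies
\begin{equation}\label{eq:cont}
\|\psi\|_4^2\le4|\Omega|^{1/2}\big(1-\kappa^{-2}\mu_*(q)\big)\;.
\end{equation}
\end{theorem}

\begin{remark}~\\
The order $\kappa^2$ in \eqref{eq:typeII} cannot be lowered. If $K_2\tau^2<\kappa^2/2$, the pair $\psi=e^{iqx_1}$, $n=(1,0,0)$ has negative energy for every $q$, although $\mu_*(q)\to\infty$ as $q\to\infty$. The bound \eqref{eq:cont} says that the transition is continuous.
\end{remark}

The proof, given in Section~\ref{sec:proofs}, uses the following rigidity estimate. It holds up to the boundary, although $\cF(n)$ controls $\nabla n$ only in the interior.

\begin{theorem}\label{thm:rigid}~\\
There exists $C=C(\Omega,\tau)$ such that every director $n$ satisfies
$$
\min_{n_0\in\cC(\tau)}\|n-n_0\|_2^2\le C\,\cF(n)\;.
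$$
\end{theorem}

Theorem~\ref{thm:rigid} is proved in Section~\ref{sec:rigid}.

\subsection{Discussion of critical wave numbers}~\\
The critical wave number was introduced by Pan \cite{Pan} as the counterpart of $H_{C_3}$. It has several natural definitions. Let
$$
\cS=\{q>0:\cE\text{ has a smectic minimizer}\}\;,\qquad \cS^{\rm loc}=\{q>0:\mu_*(q)<\kappa^2\}\;.
$$
The lower and upper global wave numbers are
$$
\underline Q_{C_3}=\inf\big((0,\infty)\setminus\cS\big)\;,\qquad \overline Q_{C_3}=\sup\cS\;.
$$
The local ones, $\underline Q_{C_3}^{\rm loc}$ and $\overline Q_{C_3}^{\rm loc}$, are defined in the same way from $\cS^{\rm loc}$. Two questions remain from the work of Helffer and Pan \cite{HP1,HP2}.
\begin{enumerate}
\item Is $\cS=\cS^{\rm loc}$ for finite elastic constants?
\item Is $\mu_*$ increasing for large $q$, so that the lower and upper wave numbers agree?
\end{enumerate}

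We recall what is known. Bauman, Calderer, Liu and Phillips \cite{BCLP} located the transition between two curves which agree in order of magnitude. Helffer and Pan identified $\mu_*$ as the threshold for the reduced functional that arises in the limit $K\to\infty$. The closest result on the first question is due to Raymond \cite{Ray}. He proved that minimizers are nematic, for explicitly large elastic constants, when the director obeys a Dirichlet condition on $\partial\Omega$. The asymptotics of the eigenvalue and the surface smectic state are studied in \cite{HP1,Alm,FKP,HK}. To our knowledge, neither question has been answered for \eqref{eq:LdG}.

Theorem~\ref{thm:main} answers the first question for every smooth sample.

\begin{corollary}~\\
Under \eqref{eq:typeII} we have $\cS=\cS^{\rm loc}$. In particular $\underline Q_{C_3}=\underline Q_{C_3}^{\rm loc}$ and $\overline Q_{C_3}=\overline Q_{C_3}^{\rm loc}$.
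\end{corollary}

\subsection{Results on monotonicity}~\\
Let $\Theta_0\in(\frac12,1)$ be the de Gennes constant (see Appendix~\ref{app}), and let $R$ be the radius of a ball containing $\Omega$.

\begin{assumption}\label{ass}~\\
At least one of the following conditions holds.
\begin{itemize}
\item[(a)] No straight line has a contact of infinite order with $\partial\Omega$.
\item[(b)] $(1+\tau R)^2<2\Theta_0$.
\end{itemize}
\end{assumption}

Condition (a) does not involve $\tau$. It holds for every real-analytic boundary, for every boundary with positive Gauss curvature, and for generic smooth boundaries. Condition (b) holds for every smooth domain when the chirality is small. We put $c_*=\Theta_0-\frac12$ in case (a), and $c_*=\Theta_0-\frac12(1+\tau R)^2$ in case (b).

\begin{theorem}\label{thm:mono}~\\
Suppose that Assumption~\ref{ass} holds, and let $0<c<c_*$. There exists $q_0$ such that
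$$
\mu_*(q)-\mu_*(q')\ge c\,\tau\,(q-q')\qquad\text{for all }q\ge q'\ge q_0\;.
$$
\end{theorem}

For constant fields, monotonicity of this kind was proved in \cite{FH1,FH2} for planar domains, in \cite{FH3} for generic three-dimensional domains, and in \cite{FP} for the ball. For the disc it holds at every field strength \cite{LS}. For variable fields it can fail \cite{FS}, so the proof has to use the particular form of the helices.

\begin{theorem}\label{thm:unique}~\\
Suppose that Assumption~\ref{ass} holds. There exists $\kappa_0$ such that, for $\kappa\ge\kappa_0$, the equation $\mu_*(q)=\kappa^2$ has a unique solution $Q(\kappa)$. If in addition \eqref{eq:typeII} holds, then $\cS=(0,Q(\kappa))$ and
$$
\underline Q_{C_3}=\overline Q_{C_3}=\underline Q_{C_3}^{\rm loc}=\overline Q_{C_3}^{\rm loc}=Q(\kappa)\;.
$$
Furthermore, $Q(\kappa)=\kappa^2(1+o(1))/(\Theta_0\tau)$ as $\kappa\to\infty$.
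\end{theorem}

\begin{remark}~\\
We do not know whether Assumption~\ref{ass} can be removed from Theorems~\ref{thm:mono} and~\ref{thm:unique}. The constants $K_*$, $q_0$ and $\kappa_0$ come from compactness arguments and are not explicit.
\end{remark}

We take two ideas from \cite{FH1}. The first is to bound the derivative of an eigenvalue by testing a neighboring operator on the ground state and inserting known asymptotics. The second is that the quartic term and the field energy together absorb the change of the vector potential, so that the linear criterion becomes exact.

The first idea, as used in \cite{FH1}, needs an expansion of the eigenvalue up to $o(1)$, which is not available here. We apply it only to the part of the vector potential that vanishes on the boundary. The remaining part couples to currents that circulate along the boundary, and we bound these by multiplying the ground state by suitable complex functions. For constant fields, trial states of this type go back to an argument of Lieb, see \cite{AHS}. They work here because $\curl n$ is, up to a constant factor, the pull-back of the symplectic form of $\C^2$ by an isometric map.

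\section{Diamagnetism}\label{sec:dia}

\subsection{An inequality for ground states}

\begin{lemma}\label{lem:gs}~\\
Let $A$ and $V$ be real and bounded. Let $\psi$ be a normalized ground state of the form $\|p_Au\|_2^2+\int V|u|^2$ on $H^1(\Omega)$, with eigenvalue $\lambda$. Put $\rho=|\psi|^2$ and $j=\Re(\overline\psi\,p_A\psi)$. For real Lipschitz functions $f,h$ and complex Lipschitz functions $u$, we have $\int j\cdot\nabla h=0$ and
\begin{gather}
\|p_A(u\psi)\|_2^2+\int(V-\lambda)|u\psi|^2=\int\rho|\nabla u|^2+2\int j\cdot\Im(\overline u\nabla u)\;,\label{eq:gs1}\\
2\Big|\int j\cdot\Im(\overline u\nabla u)\Big|\le\int\rho|\nabla u|^2\;,\label{eq:gs2}\\
4\Big|\int f\,j\cdot\nabla h\Big|\le\int\rho\,(|\nabla f|^2+|\nabla h|^2)\;.\label{eq:gs3}
\end{gather}
\end{lemma}

\begin{proof}~\\
Testing the eigenvalue equation with $h\psi$ and taking the imaginary part gives $\int j\cdot\nabla h=0$. Next,
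$$
|p_A(u\psi)|^2=|u|^2|p_A\psi|^2+\rho|\nabla u|^2+2j\cdot\Im(\overline u\nabla u)+\tfrac12\nabla\rho\cdot\nabla|u|^2\;.
$$
Subtracting the real part of the equation tested with $|u|^2\psi$, we get \eqref{eq:gs1}. The left side of \eqref{eq:gs1} is non-negative, for $u$ and for $\overline u$, which gives \eqref{eq:gs2}. Finally, for $u=f+ih$ we have $\Im(\overline u\nabla u)=2f\nabla h-\nabla(fh)$, and \eqref{eq:gs3} follows.
\end{proof}

\subsection{The derivative for helical fields}~\\
By a dilation we may assume that $\tau=1$. We identify vector fields with $1$-forms. We write $\nu$ for the interior unit normal and $\nabla_T$ for the gradient on $\partial\Omega$, and in this subsection $t=\dist(\cdot,\partial\Omega)$.

\begin{proposition}\label{prop:der}~\\
Suppose that Assumption~\ref{ass} holds. Let $q_k\to\infty$ and $n_k\in\cC(1)$. Let $\psi_k$ be a normalized ground state for $\lambda_k=\lambda_1(q_kn_k)$, with density $\rho_k$ and current $j_k$. Then
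$$
\liminf_{k\to\infty}\Big(-2\int_\Omega n_k\cdot j_k\Big)\ge c_*\;.
$$
\end{proposition}

\begin{proof}~\\
We pass to subsequences freely. We may assume that $n_k\to n\in\cC(1)$ in $C^\infty$, and that $\rho_k\,dx$ converges weakly to a probability measure $\omega$ on $\overline\Omega$.

\smallskip\noindent{\bf Step 1. Localization.}
Let $\Gamma=\{x\in\partial\Omega:n\cdot\nu=0\}$. This set contains the points of $\overline\Omega$ that are extremal in the direction of the axis of $n$, so it is not empty. Since $\curl n=-n$, the function $\Lambda_n$ of Appendix~\ref{app} has minimum $\Theta_0$, attained exactly on $\Gamma$. Lemma~\ref{lem:lead} gives
\begin{equation}\label{eq:loc1}
\lambda_k/q_k\to\Theta_0\;,\qquad\omega(\Gamma)=1\;.
\end{equation}
By \eqref{eq:gs1} with $u=t$, and the Dirichlet part of Lemma~\ref{lem:lead},
$$
(1-o(1))\,q_k\|t\psi_k\|_2^2\le\|p_{q_kn_k}(t\psi_k)\|_2^2\le\lambda_k\|t\psi_k\|_2^2+1\;.
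$$
As $\Theta_0<1$, we obtain $\|t\psi_k\|_2^2\le C/q_k$ and $\|t\,p_{q_kn_k}\psi_k\|_2\le C$. Thus
\begin{equation}\label{eq:loc2}
\int t^2\rho_k\le Cq_k^{-1}\;,\qquad\int t^2|j_k|\le Cq_k^{-1/2}\;.
\end{equation}

\smallskip\noindent{\bf Step 2. Splitting of the potential.}
Let $\pi$ be the nearest point projection onto $\partial\Omega$, defined in a collar. Let $\chi$ be a cut-off function supported in this collar and equal to $1$ near $\partial\Omega$. For a $1$-form $\gamma$ on $\partial\Omega$ put
$$
\cI_k(\gamma)=\int_\Omega\chi\,j_k\cdot\pi^*\gamma\;.
$$
Let $\alpha_k$ be the restriction of the $1$-form $n_k$ to $\partial\Omega$. Let $\varphi_k(x)$ be the integral of $n_k$ along the segment from $\pi(x)$ to $x$, and define
$$
a_k=n_k-\chi\,\pi^*\alpha_k-\nabla(\chi\varphi_k)\;.
$$
Then $a_k$ vanishes on $\partial\Omega$, $|a_k|\le Ct$, and $a_k$ converges in $C^\infty$ to a field $a$. Since $j_k$ is orthogonal to gradients,
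\begin{equation}\label{eq:split}
-2\int n_k\cdot j_k=-2\int a_k\cdot j_k-2\,\cI_k(\alpha_k)\;.
\end{equation}
Write $\alpha=\lim\alpha_k$. On $\partial\Omega$, the vector $\curl\pi^*\alpha$ is normal, and $\curl a$ is tangent because $a$ vanishes there. Hence $\curl a$ is the tangential part of $\curl n$. In particular, $\curl a=\curl n$ on $\Gamma$.

\smallskip\noindent{\bf Step 3. The first term of \eqref{eq:split}.}
Fix a small $\epsilon>0$. By \eqref{eq:loc2},
$$
q_k^{-1}\|p_{q_k(n_k+\epsilon a_k)}\psi_k\|_2^2\le\frac{\lambda_k}{q_k}-2\epsilon\int a_k\cdot j_k+C\epsilon^2\;.
$$
On $\Gamma$, the field $\curl(n+\epsilon a)$ is tangent and has length $1+\epsilon$. By Lemma~\ref{lem:lead} and \eqref{eq:loc1}, the lower limit of the left side is at least $(1+\epsilon)\Theta_0$. Letting $k\to\infty$ and then $\epsilon\to0$, we get
\begin{equation}\label{eq:micro}
\liminf_{k\to\infty}\Big(-2\int a_k\cdot j_k\Big)\ge\Theta_0\;.
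\end{equation}

\smallskip\noindent{\bf Step 4. Bounds on $\cI_k$.}
Let $f_k,h_k$ be real functions and $U_k$ be $\C^2$-valued functions on $\partial\Omega$, converging in $C^1$ to $f,h,U$. We apply Lemma~\ref{lem:gs} to their extensions $\chi\,(f_k\circ\pi)$, and so on. The functions $\nabla\chi$ and $\chi^2-\chi$ are $O(t^2)$, so they give negligible errors by \eqref{eq:loc2}. We find that $\cI_k(dh_k)\to0$ and
\begin{align}
\limsup\,2\big|\cI_k\big(\Im(\overline U_k\cdot dU_k)\big)\big|&\le\int_\Gamma|\nabla_TU|^2\,d\omega\;,\label{eq:I1}\\
\limsup\,4\big|\cI_k(f_k\,dh_k)\big|&\le\int_\Gamma\big(|\nabla_Tf|^2+|\nabla_Th|^2\big)\,d\omega\;.\label{eq:I2}
\end{align}

Choose orthonormal coordinates $(x,y,z)$, with origin at the center of a ball of radius $R$ containing $\Omega$, such that
$$
n=\cos z\,dx+\sin z\,dy\;.
$$
We choose such coordinates for each $n_k$ as well, converging to those for $n$. The functions below are written for $n$. Inequalities \eqref{eq:I1} and \eqref{eq:I2} are applied to the corresponding functions for $n_k$.

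\smallskip\noindent{\bf Step 5. Case (b).}
Let $s=x\cos z+y\sin z$ and $w=-x\sin z+y\cos z$. Then $n=ds-w\,dz$ and $\nabla w=n^\perp-s\,e_z$, where $n^\perp=(-\sin z,\cos z,0)$. At a point of $\Gamma$, the tangent plane is spanned by $n$ and a unit vector $e\perp n$. Hence
$$
|\nabla_Tw|^2+|\nabla_Tz|^2=(e\cdot n^\perp-s\,e\cdot e_z)^2+(e\cdot e_z)^2\le(1+R)^2\;.
$$
By \eqref{eq:I2}, $\limsup2|\cI_k(\alpha_k)|\le\frac12(1+R)^2$. Together with \eqref{eq:split} and \eqref{eq:micro}, this proves the proposition in case (b).

\smallskip\noindent{\bf Step 6. Case (a).}
Let $U=(x+i\cos z,\;y+i\sin z)$. Then
\begin{equation}\label{eq:iso}
|dU(v)|=|v|\quad\text{for all }v\in\R^3\;,\qquad\Im(\overline U\cdot dU)=ds-2n\;.
\end{equation}
Thus $|\nabla_TU|^2=2$. We will remove one of the two tangential directions from this cost, using that $\Gamma$ is one-dimensional. The construction is of the kind used to define tangential gradients with respect to singular measures \cite{BBS}.

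The function $n\cdot\nu$ on $\partial\Omega$ has no zero of infinite order. Indeed, suppose that $x_0$ is such a zero. The field $n$ is constant on the line $\ell(\xi)=x_0+\xi n(x_0)$. The signed distance $D(\xi)$ from $\ell(\xi)$ to $\partial\Omega$ therefore satisfies $D(0)=0$ and
$$
D'(\xi)=(n\cdot\nu)\big(\pi(\ell(\xi))\big)+O(|D(\xi)|)=O(|\xi|^\infty)+O(|D(\xi)|)\;.
$$
It follows that $D(\xi)=O(|\xi|^\infty)$, which contradicts (a).

Fix finitely many vector fields that span the tangent bundle of $\partial\Omega$. By what we just proved, $\Gamma$ is covered by the countably many sets $\{r=0,\ dr\ne0\}$, where $r$ is $n\cdot\nu$ or one of its iterated derivatives along these fields. Given $\epsilon>0$, we can therefore find disjoint compact sets $Z_1,\dots,Z_N\subset\Gamma$ and smooth functions $r_i$ such that
$$
\omega(Z_1\cup\dots\cup Z_N)>1-\epsilon\;,\qquad r_i=0\ \text{ and }\ dr_i\neq0\ \text{ on }Z_i\;.
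$$
Choose $\phi_i\in C^\infty(\partial\Omega;[0,1])$ with disjoint supports, such that $\phi_i=1$ on $Z_i$ and $dr_i\ne0$ on $\supp\phi_i$. Choose $g\in C_0^\infty(\R)$ with $g(0)=0$ and $g'(0)=1$. For $0<\eta<1$ define, on $\partial\Omega$,
$$
X_i=\frac{\nabla_Tr_i}{|\nabla_Tr_i|^2}\;,\qquad b_i=\eta\,\phi_i\,g(r_i/\eta)\;,\qquad U^\eta=U-\sum_ib_i\,dU(X_i)\;.
$$
Then $|b_i|\le C\eta$ and $|db_i|\le C$, where $C$ may depend on $\epsilon$ but not on $\eta$. As $\eta\to0$, $db_i$ converges pointwise to $\phi_i1_{\{r_i=0\}}dr_i$. By the first identity in \eqref{eq:iso},
$$
|\nabla_TU^\eta|^2\longrightarrow1+\Big(1-\sum_i\phi_i1_{\{r_i=0\}}\Big)^2
$$
pointwise and boundedly. Hence
\begin{equation}\label{eq:collapse}
\lim_{\eta\to0}\int_\Gamma|\nabla_TU^\eta|^2\,d\omega\le1+\epsilon\;.
\end{equation}

With $V=U^\eta-U$ we have
\begin{gather*}
\Im(\overline{U^\eta}\cdot dU^\eta)=-2\alpha+d\big(s+\Im(\overline U\cdot V)\big)+\gamma\;,\\
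\gamma=2\Im(\overline V\cdot dU)+\Im(\overline V\cdot dV)=\sum_i\big(b_i\gamma_i+b_i^2\gamma_i'\big)\;.
\end{gather*}
The forms $\gamma_i$ and $\gamma_i'$ are smooth near $\supp\phi_i$ and do not depend on $\eta$. (The term of $\overline V\cdot dV$ that contains $db_i$ is real.) By the second identity in \eqref{eq:iso},
$$
\gamma_i=-2\Im\big(\overline{dU(X_i)}\cdot dU\big)=2\,d\alpha(X_i,\cdot)\;.
$$
Up to sign, $d\alpha$ is $n\cdot\nu$ times the area form, so $\gamma_i=0$ on $\Gamma$.

Write $\gamma=\sum_{l=1}^3f_l\,dx_l$, where $f_l$ is the value of $\gamma$ on the tangential part of the $l$-th coordinate vector. It follows that $|\nabla_Tf_l|\le C\eta$ on $\Gamma$. Applying \eqref{eq:I2} to the pairs $(\eta^{-1/2}f_l,\eta^{1/2}x_l)$, we see that the contribution of $\gamma$ to $\cI_k$ is at most $C\eta$ in the limit. Now \eqref{eq:I1} gives
$$
\limsup\,4|\cI_k(\alpha_k)|\le\int_\Gamma|\nabla_TU^\eta|^2\,d\omega+C\eta\;.
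$$
We let $\eta\to0$, use \eqref{eq:collapse}, and let $\epsilon\to0$. This gives $\limsup2|\cI_k(\alpha_k)|\le\frac12$. By \eqref{eq:split} and \eqref{eq:micro}, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]~\\
Let $\tau=1$. By Proposition~\ref{prop:der} there is $q_0$ such that $-2\int n\cdot j\ge c$ for every $q\ge q_0$, every helix $n$ and every normalized ground state $\psi$ for $\lambda_1(qn)$. Take a helix that realizes $\mu_*(q)$. Since $|n|=1$, we have for $0<\epsilon<q$
$$
\mu_*(q-\epsilon)\le\|p_{(q-\epsilon)n}\psi\|_2^2=\mu_*(q)+2\epsilon\int n\cdot j+\epsilon^2\le\mu_*(q)-c\epsilon+\epsilon^2\;.
$$
Divide $[q',q]$ into $N$ equal intervals, add these inequalities, and let $N\to\infty$. For general $\tau$, use that $\mu_*(q)$ equals $\tau^2$ times the corresponding quantity for the domain $\tau\Omega$, chirality $1$ and wave number $q/\tau$.
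\end{proof}

\section{Rigidity of helices}\label{sec:rigid}

We again take $\tau=1$. We call $h$ a \emph{Beltrami field} if $\curl h+h=0$ in $\Omega$. Such a field is real-analytic and satisfies $\Div h=0$ and $\Delta h+h=0$.

The proof of Theorem~\ref{thm:rigid} follows the general plan of \cite{FJM}. We replace $n$ by a solution of a linear elliptic system, prove a weighted estimate for second derivatives, and conclude with a Hardy inequality.

\subsection{Local analysis}~\\
For a Beltrami field, $\partial_ih_j=S_{ij}-\frac12\varepsilon_{ijk}h_k$ with $S$ symmetric and trace-free. We call $Jh=(h,S)$ the jet of $h$. It takes values in a space of dimension $8$. With $u=\frac12(|h|^2-1)$, we have $\Delta u=|\nabla h|^2-|h|^2$ and
\begin{equation}\label{eq:Phi}
(u,\nabla u,\Delta u)=\Phi(Jh)\;,\qquad\Phi(h,S)=\big(\tfrac12(|h|^2-1),\;Sh,\;|S|^2-\tfrac12|h|^2\big)\;.
\end{equation}
The map $\Phi$ is proper. Its zero set $\Sigma$ is the $SO(3)$-orbit of
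\begin{equation}\label{eq:jet}
h=e_1\;,\qquad S=\tfrac12(e_2\otimes e_3+e_3\otimes e_2)\;,
\end{equation}
which is the jet of $N_1$ at the origin. The set $\cC(1)$ is invariant under translations, so $\Sigma$ is the set of jets of helices at any given point.

The differential of $\Phi$ has rank $5$ on $\Sigma$. Indeed, variations of $S$ give arbitrary variations of the last four components, and a dilation of $h$ changes the first.

\begin{lemma}\label{lem:alg}~\\
There exist a neighborhood $\mathcal U$ of $\Sigma$ and a constant $C$ with the following property. Let $h$ be a Beltrami field, $n_0\in\cC(1)$ and $a=h-n_0$. At every point where $Jh\in\mathcal U$,
\begin{equation}\label{eq:alg}
|\nabla^2a|\le C\big(|\nabla^2u|+|\nabla\Delta u|+|\nabla a|+|a|\big)\;.
\end{equation}
\end{lemma}

\begin{proof}~\\
Let $T[h]$ be the totally symmetric trace-free part of $\partial_i\partial_jh_k$. The other parts of this tensor are determined by $\nabla\curl h$, $\nabla\Div h$ and $\Delta h$, so they are linear functions of $Jh$. Differentiating $u$ and $\Delta u$, we get
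$$
(\nabla^2u,\nabla\Delta u)=L(Jh)\,T[h]+P(Jh)\;,\qquad L(h,S)\,T=\big(T_{ijk}h_k,\;2T_{ijk}S_{jk}\big)\;,
$$
where $P$ is a polynomial map.

At the jet \eqref{eq:jet}, the equation $LT=0$ means that $T_{ij1}=0$ and $T_{i23}=0$ for all $i,j$. The trace conditions then give $T_{222}=T_{333}=0$, so $T=0$. Hence $L$ is uniformly injective on a bounded neighborhood $\mathcal U$ of the compact set $\Sigma$.

For $n_0$ the function $u$ vanishes. Subtracting the identities for $h$ and $n_0$, we find
$$
L(Jh)\,T[a]=(\nabla^2u,\nabla\Delta u)+O(|Ja|)\;,
$$
and \eqref{eq:alg} follows.
\end{proof}

\begin{corollary}\label{cor:class}~
\begin{enumerate}
\item A Beltrami field of unit length is a helix.
\item If $n_0\in\cC(1)$ and $b$ is a Beltrami field with $n_0\cdot b=0$, then $b$ is tangent to the manifold $\cC(1)$ at $n_0$.
\end{enumerate}
\end{corollary}

\begin{proof}~\\
Part (1) is the classification in \cite{BCLP}, and it follows at once from the lemma. Choose a helix with the same jet as $h$ at one point. Since $u=0$, \eqref{eq:alg} and Gronwall's lemma along paths give $a=0$.

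For (2), take $h=n_0+\epsilon b$, so that $u=\frac12\epsilon^2|b|^2$, and let $\epsilon\to0$. From \eqref{eq:alg} we get $|\nabla^2b|\le C(|\nabla b|+|b|)$, so $b$ is determined by its jet at one point. From \eqref{eq:Phi}, this jet lies in the kernel of $d\Phi$, which has dimension $3$. The infinitesimal rotations of $n_0$ already form a space of dimension $3$ of such fields, because the stabilizer of \eqref{eq:jet} is finite.
\end{proof}

\subsection{An estimate up to the boundary}~\\
In the rest of this section, $t(x)=\min(1,\dist(x,\partial\Omega))$. We write $[g](x)$ for the quadratic mean of $|g|$ over the ball $B(x,t(x)/2)$. By Fubini's theorem, $\|[g]\|_2\le C\|g\|_2$. If $\Delta g+g=0$, the interior elliptic estimates give
\begin{equation}\label{eq:int}
|\nabla^mg|\le C_m\,t(x)^{-m}[g](x)\qquad\text{on }B(x,t(x)/4)\;.
\end{equation}

\begin{proposition}\label{prop:weighted}~\\
Let $h$ be a Beltrami field, and let $w\in H^1(\Omega;\R^3)$ be such that $|h+w|=1$. Then, for every $n_0\in\cC(1)$,
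\begin{equation}\label{eq:weighted}
\|h-n_0\|_2\le C\big(\|w\|_{H^1}+\|t\,(h-n_0)\|_2\big)\;,
\end{equation}
where $C$ depends only on $\Omega$.
\end{proposition}

\begin{proof}~\\
Put $n=h+w$, $a=h-n_0$ and $E=[w]+[\nabla w]$. Since $|n|=1$, we have $u=-n\cdot w+\frac12|w|^2$ and $\partial_iu=-n\cdot\partial_iw-w\cdot\partial_ih$. Thus
\begin{equation}\label{eq:uw}
|u|\le|w|+\tfrac12|w|^2\;,\qquad|\nabla u|\le|\nabla w|+|w|\,|\nabla h|\;.
\end{equation}
We claim that, for $0<s\le\frac18$ and at every $x\in\Omega$,
\begin{equation}\label{eq:claim}
t^2|\nabla^2a|\le C_sE+C(s+t)\,[a]\;,
\end{equation}
with $C$ independent of $s$. Fix $x$, and write $t=t(x)$, $E=E(x)$, $\delta=E/t$ and $B_r=B(x,r)$.

Let $\chi$ be supported in $B_{t/2}$ and equal to $1$ on $B_{t/4}$, with $0\le\chi\le1$ and $|\nabla\chi|\le C/t$. Multiply $\Delta u=|\nabla h|^2-|h|^2$ by $\chi^2$, integrate by parts, and use \eqref{eq:uw}. The quadratic mean $X$ of $\chi\nabla h$ over $B_{t/2}$ satisfies
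$$
X^2\le C(1+E^2+\delta+\delta X)\;.
$$
Hence $X\le C(1+\delta)$. By the interior estimates, on $B_{t/8}$,
\begin{equation}\label{eq:hbounds}
|h|\le C(1+\delta)\;,\qquad|\nabla^mh|\le C_mt^{1-m}(1+\delta)\quad(m\ge1)\;.
\end{equation}

Let $\delta_0\in(0,1)$ be a constant, to be fixed below. If $\delta\ge\delta_0$, then \eqref{eq:hbounds} gives $t^2|\nabla^2a|\le Ct(1+\delta)\le CE/\delta_0$, and \eqref{eq:claim} holds.

Suppose that $\delta<\delta_0$. By \eqref{eq:uw} and \eqref{eq:hbounds}, the means of $|u|$ and $|\nabla u|$ over $B_{t/8}$ are at most $CE$. Let $\theta_r$ be a standard mollifier supported in a ball of radius $r$. For smooth $g$ and $0<s\le\frac18$,
\begin{equation}\label{eq:moll}
|g(x)|\le|g*\theta_{st}(x)|+st\sup_{B_{t/8}}|\nabla g|\;.
\end{equation}
We first apply this to $g=\Phi(Jh)=(u,\nabla u,\Delta u)$. Its gradient is at most $C/t$ by \eqref{eq:hbounds}. In the last component we move one derivative onto the mollifier, and we get
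$$
|\Phi(Jh(x))|\le C\delta s^{-4}+Cs\;.
$$
Take $s=\delta_0^{1/5}$. Since $\Phi$ is proper, we can fix $\delta_0$ so small that $Jh(x)\in\mathcal U$.

Now let $s\in(0,\frac18]$ be arbitrary. We have
$$
u=\tfrac12a\cdot(h+n_0)\;,\qquad\Delta u=\nabla a:\nabla(h+n_0)-a\cdot(h+n_0)\;.
$$
By \eqref{eq:int} for $a$, and by \eqref{eq:hbounds}, it follows that $|\nabla^3u|+|\nabla^2\Delta u|\le Ct^{-3}[a](x)$ on $B_{t/8}$. Apply \eqref{eq:moll} to $\nabla^2u$ and to $\nabla\Delta u$, moving all derivatives but one onto the mollifier. This gives, at $x$,
$$
|\nabla^2u|+|\nabla\Delta u|\le C_st^{-2}E+Cs\,t^{-2}[a]\;.
$$
Since $t^2(|\nabla a|+|a|)\le Ct[a]$, Lemma~\ref{lem:alg} yields \eqref{eq:claim}.

The one-dimensional Hardy inequality along the normals to $\partial\Omega$ gives
$$
\|t^mg\|_2\le C\big(\|t^{m+1}\nabla g\|_2+\|t^{m+1}g\|_2\big)\;,\qquad m=0,1\;.
$$
We use it for $g=a$ with $m=0$, and for $g=\nabla a$ with $m=1$. By \eqref{eq:int}, $\|t^2\nabla a\|_2\le C\|ta\|_2$. Together with \eqref{eq:claim}, we obtain
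$$
\|a\|_2\le C\big(\|t^2\nabla^2a\|_2+\|ta\|_2\big)\le C_s\|w\|_{H^1}+Cs\|a\|_2+C\|ta\|_2\;.
$$
Choosing $s$ small proves \eqref{eq:weighted}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigid}}~\\
Let $f=\curl n+n$. Then $\Div f=\Div n$, so $f$ has norm at most $\cF(n)^{1/2}$ in $H(\Div;\Omega)$. Extend $f$ to an element of $H(\Div;\R^3)$ with comparable norm and with support in a fixed ball. Let $G$ be the convolution with $\cos|x|/(4\pi|x|)$, so that $(-\Delta-1)G=1$, and put
$$
w=(\curl-1)\,Gf-\nabla G\Div f\;.
$$
Then $\curl w+w=f$ and $\|w\|_{H^1(\Omega)}\le C\cF(n)^{1/2}$. So $h=n-w$ is a Beltrami field. It suffices to prove that
$$
\dist_{L^2}(h,\cC(1))\le C\|w\|_{H^1}
$$
for all pairs $(h,w)$ as in Proposition~\ref{prop:weighted}.

Suppose not. Then there are such pairs with $d_k:=\dist_{L^2}(h_k,\cC(1))>k\|w_k\|_{H^1}$. Since $d_k\le C+\|w_k\|_2$, we have $w_k\to0$ in $H^1$, and $h_k$ is bounded in $L^2$. By \eqref{eq:int}, a subsequence converges locally in $C^\infty$ to a Beltrami field $h$, and $\|t(h_k-h)\|_2\to0$. As $|h|=1$, Corollary~\ref{cor:class} shows that $h\in\cC(1)$. Now \eqref{eq:weighted} with $n_0=h$ gives $d_k\to0$.

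Let $n_k$ be a helix nearest to $h_k$. Then $n_k\to h$. The Beltrami fields $b_k=(h_k-n_k)/d_k$ have norm $1$. Along a subsequence they converge to a Beltrami field $b$, weakly in $L^2$ and locally in $C^\infty$, and $\|t(b_k-b)\|_2\to0$. Dividing \eqref{eq:weighted} for $n_0=n_k$ by $d_k$, we find $1\le C\|tb\|_2$. So $b\neq0$.

By \eqref{eq:uw},
$$
d_k\,n_k\cdot b_k+\tfrac12d_k^2|b_k|^2=\tfrac12(|h_k|^2-1)=o(d_k)\quad\text{in }L^1(\Omega)\;.
$$
Hence $h\cdot b=0$, and $b$ is tangent to $\cC(1)$ at $h$ by Corollary~\ref{cor:class}. On the other hand, $b_k$ is orthogonal to the tangent space at $n_k$, so $b$ is orthogonal to the tangent space at $h$. Therefore $b=0$, a contradiction. \qed

\section{Changing the vector potential}\label{sec:comp}

The direct estimate of the effect of a change $a$ of the potential involves $\|a\,\psi\|_2\|p_A\psi\|_2$, and so it deteriorates when the field is large. The following bound is uniform in the background potential. This is what gives the optimal order in \eqref{eq:typeII}.

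\begin{proposition}\label{prop:comp}~\\
There exists $C=C(\Omega)$ such that, for every bounded real $A$, every $a\in H^1(\Omega;\R^3)$ and every $\psi\in H^1(\Omega)$,
\begin{equation}\label{eq:comp}
\|p_{A+a}\psi\|_2^2\ge\lambda_1(A)\|\psi\|_2^2-C\|a\|_{H^1}\|\psi\|_4^2\;.
\end{equation}
\end{proposition}

\begin{proof}~\\
By extension and density we may assume that $a\in C_0^\infty(\R^3;\R^3)$, and use its $H^1$ norm on $\R^3$. We first construct a bounded function $W\ge0$ with $\|W\|_2\le C\|a\|_{H^1}$, and countably many real Lipschitz functions $f_m,h_m$, such that on $\Omega$
\begin{equation}\label{eq:dec}
a=\sum_mf_m\nabla h_m\;,\qquad\sum_m\big(|\nabla f_m|^2+|\nabla h_m|^2\big)\le2W\;.
\end{equation}
The partial sums of the first series will be uniformly bounded.

It is enough to treat $a=g\nabla x_l$ with $g\neq0$. We use the Lipschitz truncation of \cite{AF}. Let $M$ be the Hardy-Littlewood maximal function of $|\nabla g|$. It is bounded, and
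$$
|g(x)-g(y)|\le C|x-y|\,\big(M(x)+M(y)\big)\;.
$$
For $k\ge0$ let $L_k=2^k\|g\|_{H^1}$ and $E_k=\{M>L_k\}$, which is open and bounded. Let $g_k$ be a $CL_k$-Lipschitz function that equals $g$ outside $E_k$. The set $E_k$ is empty for large $k$, so
$$
g=g_0+\sum_{k\ge0}(g_{k+1}-g_k)\;,
$$
with finitely many non-zero terms. For $g_0$ we use the pair $(L_0^{-1/2}g_0,\,L_0^{1/2}x_l)$.

The function $g_{k+1}-g_k$ is $CL_k$-Lipschitz and vanishes outside $E_k$. Take a Whitney decomposition of $E_k$ into cubes $Q$ with centers $c_Q$, and an associated partition of unity $\phi_Q$. Take cut-off functions $\tilde\phi_Q$ that equal $1$ near $\supp\phi_Q$, have supports in $E_k$ with bounded overlap, and have gradients bounded by $C/\operatorname{diam}Q$. We use the pairs
$$
f=L_k^{-1/2}\phi_Q\,(g_{k+1}-g_k)\;,\qquad h=L_k^{1/2}\tilde\phi_Q\,(x-c_Q)_l\;.
$$
On $\supp\phi_Q$ we have $|g_{k+1}-g_k|\le CL_k\operatorname{diam}Q$. Hence $|\nabla f|^2+|\nabla h|^2\le CL_k$, and both gradients vanish outside $\supp\tilde\phi_Q$. The sum in \eqref{eq:dec} is therefore at most
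$$
CL_0+C\sum_kL_k1_{E_k}\le C(L_0+M)\;.
$$
The maximal theorem gives the bound on $\|W\|_2$, and \eqref{eq:dec} is proved.

For $0\le s\le1$, let $e(s)$ be the lowest eigenvalue of the form $\|p_{A+sa}u\|_2^2+s\int W|u|^2$. Let $\rho$ and $j$ be the density and the current of a normalized ground state. By \eqref{eq:gs3} and \eqref{eq:dec}, $2|\int a\cdot j|\le\int W\rho$. Using this ground state as a trial state, we get for $0<\epsilon\le s$
$$
e(s-\epsilon)\le e(s)+2\epsilon\int a\cdot j-\epsilon\int W\rho+\epsilon^2\|a\|_\infty^2\le e(s)+\epsilon^2\|a\|_\infty^2\;.
$$
Subdividing $[0,1]$, we conclude that $\lambda_1(A)=e(0)\le e(1)$. Since $\int W|\psi|^2\le\|W\|_2\|\psi\|_4^2$, this proves \eqref{eq:comp}.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:unique}}\label{sec:proofs}

\begin{lemma}\label{lem:mu}~\\
The function $\mu_*$ is continuous, and $\mu_*(q)/q\to\Theta_0\tau$ as $q\to\infty$. There exists $c=c(\Omega,\tau)>0$ such that $\mu_*(q)\ge c\min(q,q^2)$ for all $q>0$.
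\end{lemma}

\begin{proof}~\\
Continuity follows from $|\lambda_1(A)^{1/2}-\lambda_1(A')^{1/2}|\le\|A-A'\|_\infty$. The limit follows from \eqref{eq:loc1}, whose proof does not use Assumption~\ref{ass}. If $p_{qn}\psi=0$ with $\psi\ne0$, then $|\psi|$ is constant and $\curl n=0$. So $\mu_*>0$, and it remains to consider small $q$.

Let $n$ be a helix and let $\psi$ be a normalized ground state for $\lambda=\lambda_1(qn)$. A constant trial state gives $\lambda\le q^2$, so $\|\nabla\psi\|_2\le2q$. Hence $\psi=\psi_0+O(q)$ in $L^2$, where $\psi_0$ is a constant with $|\psi_0|^2|\Omega|=1+O(q^2)$. Fix $\chi\in C_0^\infty(\Omega)$ with integral $1$, and let $X=\curl(\chi n)$. Then $\int X\cdot\nabla\psi=0$ and $\int X\cdot n=-\tau$. Therefore
$$
C\sqrt\lambda\ge\Big|\int X\cdot p_{qn}\psi\Big|=q\tau|\psi_0|+O(q^2)\;,
$$
uniformly in $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]~\\
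Let $(\psi,n)$ be given, and let $n_0$ be a helix nearest to $n$. Use the Helmholtz decomposition
$$
n-n_0=a+\nabla\varphi\;,\qquad\Div a=0\ \text{ in }\Omega\;,\qquad a\cdot\nu=0\ \text{ on }\partial\Omega\;.
$$
We have $\|a\|_2\le\|n-n_0\|_2$ and $\curl a=(\curl n+\tau n)-\tau(n-n_0)$. The standard estimate $\|a\|_{H^1}\le C(\|\curl a\|_2+\|a\|_2)$ for such fields (see \cite{Tem}) and Theorem~\ref{thm:rigid} give
$$
\|a\|_{H^1}\le C\,\cF(n)^{1/2}\;.
$$
In particular $\nabla\varphi\in L^6$, so $e^{-iq\varphi}\psi\in H^1(\Omega)$. By gauge invariance and Proposition~\ref{prop:comp}, applied to $qn_0$ and $qa$,
$$
\|p_{qn}\psi\|_2^2\ge\mu_*(q)\|\psi\|_2^2-Cq\,\cF(n)^{1/2}\|\psi\|_4^2\;.
$$
The left side is non-negative, so we may multiply the right side by $\theta=\min(1,\kappa^2/\mu_*(q))$. This yields
\begin{align*}
\|p_{qn}\psi\|_2^2-\kappa^2\|\psi\|_2^2
&\ge-\big(\kappa^2-\mu_*(q)\big)_+\|\psi\|_2^2-C\theta q\,\cF(n)^{1/2}\|\psi\|_4^2\\
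&\ge-\big(\kappa^2-\mu_*(q)\big)_+\|\psi\|_2^2-\frac{\kappa^2}4\|\psi\|_4^4-C^2\Big(\frac{\theta q}{\kappa}\Big)^2\cF(n)\;.
\end{align*}
Now $\theta q/\kappa=q\min(1/\kappa,\kappa/\mu_*(q))$. By Lemma~\ref{lem:mu}, this is at most $q\kappa/\mu_*(q)\le C\kappa$ if $q\ge1$. It is at most $q/\sqrt{\mu_*(q)}\le C$ if $q\le1$. So the coefficient of $\cF(n)$ is bounded by $C(1+\kappa^2)$, uniformly in $q$, and \eqref{eq:main} follows for a suitable $K_*$.

If $\mu_*(q)\ge\kappa^2$, then \eqref{eq:main} shows that $\cE\ge0$. Equality forces $\psi=0$ and $\cF(n)=0$, that is, a nematic state.

If $\mu_*(q)<\kappa^2$, let $n_0$ and $\psi_0$ realize $\mu_*(q)$. Then $\cE[s\psi_0,n_0]<0$ for small $s>0$, whereas $\cE[0,n]\ge0$ for all $n$. So every minimizer is smectic and has negative energy. The bound \eqref{eq:cont} follows from \eqref{eq:main} and $\|\psi\|_2^2\le|\Omega|^{1/2}\|\psi\|_4^2$.
\end{proof}

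\begin{proof}[Proof of Theorem~\ref{thm:unique}]~\\
Let $q_0$ be given by Theorem~\ref{thm:mono} for $c=c_*/2$, and choose $\kappa_0$ with $\kappa_0^2>\sup_{q\le q_0}\mu_*(q)$. On $[q_0,\infty)$ the function $\mu_*$ is continuous, strictly increasing and unbounded. For $\kappa\ge\kappa_0$ the equation $\mu_*(q)=\kappa^2$ therefore has a unique solution $Q(\kappa)$, and $\cS^{\rm loc}=(0,Q(\kappa))$. Theorem~\ref{thm:main} gives $\cS=\cS^{\rm loc}$. The asymptotics of $Q(\kappa)$ follows from Lemma~\ref{lem:mu}.
\end{proof}

\appendix
\section{The model operators and the leading order}\label{app}

The de Gennes constant $\Theta_0$ is the infimum, over $\xi\in\R$, of the lowest Neumann eigenvalue of $-d^2/dr^2+(r-\xi)^2$ on the half-line. It satisfies $\frac12<\Theta_0<1$.

For a constant field of unit strength, the bottom of the spectrum in $\R^3$ is $1$. In a half-space with the Neumann condition it is a number $\sigma(\vartheta)$, where $\vartheta\in[0,\frac\pi2]$ is the angle between the field and the boundary. The function $\sigma$ is continuous and strictly increasing, with $\sigma(0)=\Theta_0$ and $\sigma(\frac\pi2)=1$. These facts are proved in \cite{LP,HM,FHbook}.

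Let $A$ be smooth on $\overline\Omega$, with $\curl A$ nowhere zero. We put $\Lambda_A=|\curl A|$ in $\Omega$ and $\Lambda_A=\sigma(\vartheta)|\curl A|$ on $\partial\Omega$, where $\vartheta$ is the angle between $\curl A$ and $\partial\Omega$. This function is lower semicontinuous on $\overline\Omega$. The next lemma is the leading order result of \cite{LP,HM}. We recall the proof, because we need a local and uniform version.

\begin{lemma}\label{lem:lead}~\\
Let $A_k\to A$ in $C^2(\overline\Omega)$ and $q_k\to\infty$. Then $\lambda_1(q_kA_k)/q_k\to\min\Lambda_A$. If $\psi_k\in H^1(\Omega)$ are normalized in $L^2$ and $|\psi_k|^2dx$ converges weakly to $\omega$ on $\overline\Omega$, then
$$
\liminf_{k\to\infty}q_k^{-1}\|p_{q_kA_k}\psi_k\|_2^2\ge\int\Lambda_A\,d\omega\;.
$$
If $\psi_k\in H^1_0(\Omega)$, the same holds with $|\curl A|$ in place of $\Lambda_A$.
\end{lemma}

\begin{proof}~\\
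Fix $L>1$, and take a quadratic partition of unity subordinate to balls of radius $Lq_k^{-1/2}$, with bounded overlap. The localization error is at most $Cq_kL^{-2}$.

In a ball contained in $\Omega$, replace $A_k$ by its Taylor polynomial of degree one. The error in $q_kA_k$ is $O(L^2)=o(q_k^{1/2})$. In a ball that meets $\partial\Omega$, first flatten the boundary by a diffeomorphism whose differential is an isometry at one boundary point of the ball. This changes the metric by $o(1)$. Then replace the potential by its Taylor polynomial at that point.

After a change of gauge we have one of the two model operators. The energy of each piece is thus at least $q_k(\Lambda_A(x')-o(1))$ times its mass, where $x'$ is a point of the ball and $o(1)$ is uniform. For every continuous $g\le\Lambda_A$, it follows that
$$
\liminf q_k^{-1}\|p_{q_kA_k}\psi_k\|_2^2\ge\int g\,d\omega-CL^{-2}\;.
$$
Let $L\to\infty$, and let $g$ increase to $\Lambda_A$. For $\psi_k\in H^1_0(\Omega)$, extend each piece by zero and use the model in $\R^3$.

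This gives the lower bound on $\lambda_1(q_kA_k)$. For the upper bound, take a compactly supported approximate minimizer of the model at a minimum point of $\Lambda_A$, and transplant it at the scale $q_k^{-1/2}$. The errors are the same as above.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} E. Acerbi and N. Fusco, \emph{Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. 86 (1984), 125--145.

\bibitem{Alm} Y. Almog, \emph{Thin boundary layers of chiral smectics}, Calc. Var. Partial Differential Equations 33 (2008), 299--328.

\bibitem{AHS} J. Avron, I. Herbst and B. Simon, \emph{Schr\"odinger operators with magnetic fields. I. General interactions}, Duke Math. J. 45 (1978), 847--883.

\bibitem{BCLP} P. Bauman, M. C. Calderer, C. Liu and D. Phillips, \emph{The phase transition between chiral nematic and smectic $A^*$ liquid crystals}, Arch. Ration. Mech. Anal. 165 (2002), 161--186.

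\bibitem{BBS} G. Bouchitt\'e, G. Buttazzo and P. Seppecher, \emph{Energies with respect to a measure and applications to low dimensional structures}, Calc. Var. Partial Differential Equations 5 (1997), 37--54.

\bibitem{FH1} S. Fournais and B. Helffer, \emph{On the third critical field in Ginzburg-Landau theory}, Comm. Math. Phys. 266 (2006), 153--196.

\bibitem{FH2} S. Fournais and B. Helffer, \emph{Strong diamagnetism for general domains and application}, Ann. Inst. Fourier 57 (2007), 2389--2400.

\bibitem{FH3} S. Fournais and B. Helffer, \emph{On the Ginzburg-Landau critical field in three dimensions}, Comm. Pure Appl. Math. 62 (2009), 215--241.

\bibitem{FHbook} S. Fournais and B. Helffer, \emph{Spectral Methods in Surface Superconductivity}, Birkh\"auser, 2010.

\bibitem{FKP} S. Fournais, A. Kachmar and X.-B. Pan, \emph{Existence of surface smectic states of liquid crystals}, J. Funct. Anal. 274 (2018), 900--958.

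\bibitem{FP} S. Fournais and M. Persson, \emph{Strong diamagnetism for the ball in three dimensions}, Asymptot. Anal. 72 (2011), 77--123.

\bibitem{FS} S. Fournais and M. Persson Sundqvist, \emph{Lack of diamagnetism and the Little-Parks effect}, Comm. Math. Phys. 337 (2015), 191--224.

\bibitem{FJM} G. Friesecke, R. D. James and S. M\"uller, \emph{A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity}, Comm. Pure Appl. Math. 55 (2002), 1461--1506.

\bibitem{dG} P. G. de Gennes, \emph{An analogy between superconductors and smectics A}, Solid State Commun. 10 (1972), 753--756.

\bibitem{HK} B. Helffer and A. Kachmar, \emph{Helical magnetic fields and semi-classical asymptotics of the lowest eigenvalue}, arXiv preprint, 2022.

\bibitem{HM} B. Helffer and A. Morame, \emph{Magnetic bottles for the Neumann problem: the case of dimension 3}, Proc. Indian Acad. Sci. Math. Sci. 112 (2002), 71--84.

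\bibitem{HP1} B. Helffer and X.-B. Pan, \emph{Reduced Landau-de Gennes functional and surface smectic state of liquid crystals}, J. Funct. Anal. 255 (2008), 3008--3069.

\bibitem{HP2} B. Helffer and X.-B. Pan, \emph{On some spectral problems and asymptotic limits occurring in the analysis of liquid crystals}, Cubo 11 (2009), no. 5, 1--22.

\bibitem{LS} C. L\'ena and M. Sundqvist, \emph{Monotonicity and the de Gennes bound for the magnetic Neumann Laplacian in the disk}, arXiv:2609.08774.

\bibitem{LP} K. Lu and X.-B. Pan, \emph{Surface nucleation of superconductivity in 3-dimensions}, J. Differential Equations 168 (2000), 386--452.

\bibitem{Pan} X.-B. Pan, \emph{Landau-de Gennes model of liquid crystals and critical wave number}, Comm. Math. Phys. 239 (2003), 343--382.

\bibitem{Ray} N. Raymond, \emph{Contribution to the asymptotic analysis of the Landau-de Gennes functional}, Adv. Differential Equations 15 (2010), 159--180.

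\bibitem{Tem} R. Temam, \emph{Navier-Stokes Equations}, North-Holland, 1984, Appendix I.

\end{thebibliography}

\end{document}
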